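\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}_{TF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TT}{\mathbf{T}^{2}}
\DeclareMathOperator{\arccoth}{arccoth}
\begin{document}

\title{\bf Least Complexity of a Charged Static Sphere in $f(R,\TT)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how far electric charge can reduce the complexity
of a static anisotropic sphere in energy-momentum squared gravity,
general relativity included. We integrate the modulus of the complexity
factor with the weight that it carries in the Tolman mass. For spheres
with non-negative effective density and pressures, we obtain the greatest
lower bound of this integral in closed form, as a function of the
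mass-radius and charge-radius ratios. No equation of state, monotonicity
or charge profile is assumed. The same formula gives a necessary and
sufficient condition on these ratios for a complexity-free interior to
exist. Sharpness is proved by constructing regular solutions with a
neutral core and an envelope of charged dust. It is found that charge
never raises the least complexity if and only if the compactness
$M/r_\Sigma$ is at most $2/3$. Above this value the least complexity grows
as the charge approaches the mass, and above a second threshold, close to
$0.737$, no charge can make it vanish.
\end{abstract}

\section{Introduction}

The exterior field of a static spherical star reveals only its mass and
charge. Many interiors of a given radius produce the same field, and they
differ widely in the distribution of density and stress. It is natural to
ask which of them is the simplest, and whether some exteriors force the
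matter inside to be complex.

An early quantitative notion of complexity combined information with
disequilibrium \cite{LMC}. Herrera \cite{H} proposed a different one for
static spheres in general relativity (GR). His complexity factor $\Y$ is
one of the structure scalars of the Riemann tensor \cite{HS}. It collects
the effects of anisotropy and density inhomogeneity on the Tolman mass.
The condition $\Y=0$ reduces to a simple relation between the metric
potentials \cite{CS} and has been used to build many stellar models
\cite{ACFR,CFA}. Models with a prescribed non-zero value of $\Y$ have been
considered recently \cite{BGLP}.

Sharif and Butt \cite{SB} included the electromagnetic field and concluded
that it lowers the complexity. Charged complexity-free solutions have
since been obtained in GR \cite{CFA,SN} and in modified theories \cite{N},
each from a particular ansatz. A separate line of work gives bounds that
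hold for whole classes of matter. It includes Buchdahl's limit
$M/r_\Sigma<4/9$ \cite{Bu}, its charged versions \cite{GR,An}, and the
phase-plane methods of Bondi \cite{Bo} and of Karageorgis and Stalker
\cite{KS}. The sharp inequality of Andr\'easson \cite{An} allows a charged
sphere to approach its horizon as $|Q|\to M$, as the dust stars of Bonnor
and Wickramasuriya do \cite{BW}. These bounds do not estimate the
complexity.

Energy-momentum squared gravity (EMSG) adds a function of
$\TT=T^{\mu\nu}T_{\mu\nu}$ to the gravitational Lagrangian \cite{KK,RS}.
When the Lagrangian is linear in $R$, its equations are those of GR with an
effective source \cite{Ak,BCDJ}. Sharif and Anjum \cite{SA} derived the
complexity factor of a charged sphere in this theory and examined two
complexity-free models. From the sign of the charge terms for the profile
$q=\beta r^3$, they also concluded that charge decreases the complexity.
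This argument leaves two points open. The density and pressures cannot be
held fixed while the charge changes, because equilibrium would be lost.
Moreover, the simplest state is $\Y=0$, so a negative contribution may move
the system away from it.

In this article we compare all equilibrium spheres with given
$M/r_\Sigma$ and $Q/r_\Sigma$, and find their least complexity exactly. To
our knowledge, neither this quantity nor the set of exteriors that admit a
complexity-free interior has been determined before, even in GR. The
quantity that we control, the Tolman mass divided by $r^3$, is the one whose
monotonicity underlies Buchdahl's proof, and the use of a phase plane
follows \cite{Bo,KS}. The paper is arranged as follows. Section
\textbf{2} gives the field equations and the assumptions on the matter.
Section \textbf{3} introduces the mass functions and a planar form of the
equations. The total complexity is defined in section \textbf{4}. In
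section \textbf{5} we prove the bound, show that it is sharp, and deduce the
effect of charge. Section \textbf{6} reviews the results and their scope.

\section{Field Equations}

We use geometrized Gaussian units and the model $f(R,\TT)=R+8\pi\zeta\TT$,
where $\zeta$ is a real constant and $\zeta=0$ gives GR. The field equations
of \cite{SA} then read
\begin{align}
\mathbb{G}_{\mu\nu}&=8\pi\Big[T_{\mu\nu}+E_{\mu\nu}
+\zeta\Big(\tfrac12g_{\mu\nu}\TT-\Theta_{\mu\nu}\Big)\Big],\label{fe}\\
\Theta_{\mu\nu}&=-2\rho\big(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\big)
-TT_{\mu\nu}+2T^{\alpha}_{\mu}T_{\nu\alpha}.\nonumber
\end{align}
Here $T^\mu_\nu=\mathrm{diag}(\rho,-p_r,-p_\bot,-p_\bot)$ describes the
fluid, $E_{\mu\nu}$ is the Maxwell stress tensor, and
$\TT=\rho^2+p_r^2+2p_\bot^2$. The fluid and correction terms combine into an
effective fluid with
\begin{equation}\label{eff}
\begin{aligned}
\bar\rho&=\rho+\tfrac12\zeta\TT,\\
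\bar p_r&=p_r-\tfrac12\zeta\TT+\zeta(\rho+p_r)(\rho+p_r-2p_\bot),\\
\bar p_\bot&=p_\bot-\tfrac12\zeta\TT+\zeta(\rho+p_\bot)(\rho-p_r).
\end{aligned}
\end{equation}
For the line element
\begin{equation*}
ds^2=\F^2(r)dt^2-\G^2(r)dr^2-r^2(d\theta^2+\sin^2\theta\,d\Phi^2),
\end{equation*}
Eq.(\ref{fe}) becomes
\begin{align}
8\pi\bar\rho+\frac{q^2}{r^4}&=\frac1{r^2}-\frac1{\G^2}
\left(\frac1{r^2}-\frac{2\G'}{r\G}\right),\label{e1}\\
8\pi\bar p_r-\frac{q^2}{r^4}&=-\frac1{r^2}+\frac1{\G^2}
\left(\frac1{r^2}+\frac{2\F'}{r\F}\right),\label{e2}\\
8\pi\bar p_\bot+\frac{q^2}{r^4}&=\frac1{\G^2}\left(\frac{\F''}{\F}
-\frac{\F'\G'}{\F\G}+\frac{\F'}{r\F}-\frac{\G'}{r\G}\right).\label{e3}
\end{align}
A prime is $d/dr$ and $q(r)$ is the enclosed charge. Maxwell's equations fix
the charge density as $q'/(4\pi r^2\G)$, and the equilibrium equation follows
from the Bianchi identity. The electric terms are printed with the opposite
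sign in the component equations of \cite{SA}. We keep the sign that gives a
positive field energy and the Reissner-Nordstr\"om exterior.

By a \emph{sphere} we mean a piecewise smooth solution on
$0\le r\le r_\Sigma$ with $\F,\G>0$ and with $\F,\F',\G,q$ continuous. Near
the center, $\F$ and $\G$ are smooth functions of $r^2$, with $\G(0)=1$ and
$q=O(r^3)$. Thus the density may jump, but there are no surface layers. The
sphere is joined to a Reissner-Nordstr\"om exterior of mass $M>0$ and charge
$Q$. The junction conditions are those of GR \cite{Ro}, namely
\begin{equation}\label{junc}
\F^2=\G^{-2}=1-\frac{2M}{r_\Sigma}+\frac{Q^2}{r_\Sigma^2},\qquad
q=Q,\qquad\bar p_r=0\qquad\text{at }r=r_\Sigma .
\end{equation}

We treat two classes of matter together. A sphere is of \emph{class} $j$,
where $j=0$ or $1$, if
\begin{equation}\label{class}
\bar\rho\ge0,\qquad\bar p_r+\bar p_\bot\ge0,\qquad
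\bar p_\bot\ge j\,\bar p_r .
\end{equation}
Class 0 contains every sphere with non-negative effective density and
pressures. Class 1 is a subclass of it. It contains the perfect fluids with
$\bar\rho,\bar p\ge0$ and the models with $\bar p_\bot\ge\bar p_r\ge0$.

These conditions can be checked on the physical fluid. Equation (\ref{eff})
gives
\begin{align*}
\bar p_\bot-\bar p_r&=(p_\bot-p_r)\big[1+\zeta(3\rho+p_r)\big],\\
\bar p_\bot&=p_\bot+\zeta\big[\tfrac12\rho^2-\rho p_r-\tfrac12p_r^2
+p_\bot(\rho-p_r-p_\bot)\big],\\
\bar p_r+\bar p_\bot&=p_r+p_\bot
+\zeta\big[(\rho+p_\bot)(\rho-2p_\bot)+p_r(\rho-3p_\bot)\big].
\end{align*}
Let $\zeta\ge0$. If $0\le p_r,p_\bot\le2\rho/5$, the last two brackets are at
least $\rho^2/50$ and $\rho^2/5$. The sphere is then of class 0 however large
$\zeta\rho$ is, and of class 1 if also $p_\bot\ge p_r$. The last bracket also
equals $(\rho-p_\bot)(\rho+3p_r+2p_\bot)-2\rho(p_r+p_\bot)$. Hence the
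conditions $0\le p_r\le p_\bot\le\rho$ and $2\zeta\rho\le1$ imply class 1 as
well.

\section{Physical Characteristics of Matter Distribution}

The Misner-Sharp mass \cite{MS} and the Tolman mass \cite{T} of the total
source are
\begin{equation*}
m=\frac r2\left(1-\frac1{\G^2}\right)
=\int_0^r\left(4\pi\tilde r^2\bar\rho+\frac{q^2}{2\tilde r^2}\right)d\tilde r,
\qquad m_{Tol}=\frac{r^2\F'}{\G}.
\end{equation*}
We introduce the dimensionless variables
\begin{gather*}
y=\frac1\G,\qquad v=\frac{m_{Tol}}{r\F},\qquad z=y+v,\qquad
N=z^2-v^2-1=2yv+y^2-1,\\
D=8\pi r^2\bar\rho,\qquad P=8\pi r^2\bar p_r,\qquad
S=8\pi r^2\bar p_\bot,\qquad e=\frac{q^2}{r^2}.
\end{gather*}
A dot denotes $d/d\tau$, where $d\tau=\G\,dr/r$. Thus $\dot r=ry$ and
$\dot\F=v\F$. The center lies at $\tau=-\infty$, where $(z,v)\to(1,0)$.
Equations (\ref{e1})-(\ref{e3}) take the form
\begin{equation}\label{pl}
D+e=1-y^2-2\dot y,\qquad P-e=N,\qquad S+e=\dot z+v^2 .
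\end{equation}
The charge cancels from the sum of the last two, which gives
\begin{equation}\label{zdot}
\dot z=1-z^2+P+S .
\end{equation}
In class $j$ we have $P+S\ge0$ and $P+S\ge(1+j)P\ge(1+j)N$. Therefore
\begin{equation}\label{ineq}
\dot z\ge1-z^2,\qquad\dot z\ge j(z^2-1)-(1+j)v^2 .
\end{equation}
By the first inequality, $(z-1)\exp\int(z+1)d\tau$ is non-decreasing. It tends
to zero at the center. Hence $z\ge1$, and once $z>1$ it remains so. Since
$m\ge0$, we also have $y\le1$. In summary,
\begin{equation}\label{range}
z\ge1,\qquad0<y\le1,\qquad0\le v<z .
\end{equation}

Put $u=M/r_\Sigma$ and $\kappa=Q^2/r_\Sigma^2$. Equations (\ref{junc}) and
(\ref{pl}) yield
\begin{equation}\label{surf}
y_\Sigma=\sqrt{1-2u+\kappa},\qquad z_\Sigma=\frac{1-u}{y_\Sigma},\qquad
v_\Sigma=\frac{u-\kappa}{y_\Sigma},\qquad N_\Sigma=-\kappa .
\end{equation}
The inequality $z_\Sigma\ge1$ gives $u<1$ and $|Q|\le M$, with $z_\Sigma=1$
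exactly when $|Q|=M$. We call $(u,\kappa)$ \emph{admissible} if
\begin{equation*}
0<u<1,\qquad0\le\kappa\le u^2,\qquad1-2u+\kappa>0 .
\end{equation*}
For such data $v_\Sigma>0$ and $y_\Sigma<1$.

\section{Structure Scalars}

The complexity factor is the scalar that determines the trace-free part of
$R_{\mu\gamma\nu\delta}U^\gamma U^\delta$, where $U^\mu$ is the four-velocity
\cite{H,SA}. In terms of the metric \cite{CFA},
\begin{equation}\label{Y}
\Y=-\frac1{\G^2}\left(\frac{\F''}{\F}-\frac{\F'\G'}{\F\G}-\frac{\F'}{r\F}\right)
=-\frac{r\,a'}{\F\G},\qquad a=\frac{m_{Tol}}{r^3}=\frac{\F v}{r^2}.
\end{equation}
The function $a$ is continuous on $[0,r_\Sigma]$. In terms of the matter,
\begin{align*}
\Y={}&8\pi(p_r-p_\bot)\big[1+\zeta(3\rho+p_r)\big]-4\pi\bar\rho
+\frac{12\pi}{r^3}\int_0^r\tilde r^2\bar\rho\,d\tilde r\\
&-\frac{5q^2}{2r^4}+\frac{3}{2r^3}\int_0^r\frac{q^2}{\tilde r^2}\,d\tilde r .
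\end{align*}
For $q=\beta r^3$ the second line is $-11\beta^2r^2/5$. This is the type of
negative term on which the conclusion of \cite{SA} rests.

Integration of Eq.(\ref{Y}) gives Herrera's formula
\begin{equation*}
m_{Tol}=(m_{Tol})_\Sigma\left(\frac r{r_\Sigma}\right)^3
+r^3\int_r^{r_\Sigma}\frac{\F\G}{\tilde r}\,\Y\,d\tilde r .
\end{equation*}
We use the same weight to define the \emph{total complexity}
\begin{equation}\label{C}
\C=\frac{r_\Sigma^3}{(m_{Tol})_\Sigma}\int_0^{r_\Sigma}\frac{\F\G}{r}\,|\Y|\,dr
=\frac1{a_\Sigma}\int_0^{r_\Sigma}|a'|\,dr .
\end{equation}
It is dimensionless, unchanged by rescaling $t$ or the size of the sphere,
and zero exactly when $\Y\equiv0$. We write $\C_-$ for the part of
Eq.(\ref{C}) that comes from the region where $\Y<0$.

In the planar variables, Eq.(\ref{Y}) reads
\begin{equation}\label{vdot}
\dot v=v(2z-3v)-r^2\Y .
\end{equation}
Where $\Y=0$, Eqs.(\ref{pl}), (\ref{zdot}) and (\ref{vdot}) give
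\begin{equation}\label{DN}
D=6yv-P-2S-2e,\qquad\dot N=2z(P+S-N)-6yv^2 .
\end{equation}
The combination $W=D+3P+2S$ then equals $6yv+2N$. Using
$\dot y=P+S+yv-W/2$, we find
\begin{equation}\label{W}
\dot W=24y^2v+(5v+2y)\big[2(P+S)-W\big].
\end{equation}

\section{Complexity Factor}

The result is expressed through one explicit curve for each class. For
$1\le z\le3$, let
\begin{equation*}
K_1(z)=\frac{1+z}2,\qquad K_0(z)=4\sqrt{4-z}-2(4-z).
\end{equation*}
If we write $z=4s-s^2$ with $0<s\le1$, then $K_0=4s-2s^2$, and
\begin{equation*}
K_1^2-(z^2-1)=\tfrac14(1+z)(5-3z),\qquad K_0^2-(z^2-1)=3s^4-8s^3+1 .
\end{equation*}
Each expression changes sign once, from positive to negative, at a point
$z_j$. With $v_j=K_j(z_j)=\sqrt{z_j^2-1}$, we have
\begin{equation*}
(z_1,v_1)=\big(\tfrac53,\tfrac43\big),\qquad
(z_0,v_0)=(4s_0-s_0^2,\;4s_0-2s_0^2),
\end{equation*}
where $s_0\in(0.53,0.54)$ is the root of $3s^4-8s^3+1$. We define
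\begin{equation}\label{V}
V_j(z)=\begin{cases}
\Big[\frac32z+(z^2-1)\big(c_j-\frac32\arccoth z\big)\Big]^{-1},&1<z\le z_j,\\[2mm]
K_j(z),&z_j\le z\le3,\\[1mm]
2,&z\ge3,
\end{cases}
\end{equation}
and $V_j(1)=2/3$. Continuity at $z_j$ fixes
\begin{equation*}
c_j=\frac1{v_j^3}-\frac{3z_j}{2v_j^2}+\frac32\arccoth z_j,
\qquad c_1=\frac32\ln2-\frac{63}{64},\qquad c_0\approx0.0256 .
\end{equation*}

\begin{theorem}\label{th1}
Let $\zeta$ be any real number, let $j\in\{0,1\}$, and let $(u,\kappa)$ be
admissible. Define $z_\Sigma$ and $v_\Sigma$ by Eq.(\ref{surf}), and consider
all spheres of class $j$ with $M/r_\Sigma=u$ and $Q^2/r_\Sigma^2=\kappa$.
\begin{enumerate}
\item[(i)] Each of them satisfies
$\C\ge\C_->1-V_j(z_\Sigma)/v_\Sigma$.
\item[(ii)] One of them has $\Y\equiv0$ if and only if
$v_\Sigma<V_j(z_\Sigma)$.
\item[(iii)] The greatest lower bound of their total complexities is
\begin{equation}\label{main}
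\C_j(u,\kappa)=\max\left\{0,\;1-\frac{\sqrt{1-2u+\kappa}}{u-\kappa}\,
V_j\!\left(\frac{1-u}{\sqrt{1-2u+\kappa}}\right)\right\}.
\end{equation}
\end{enumerate}
The spheres constructed for (ii) and (iii) have
$\bar\rho,\bar p_r,\bar p_\bot\ge0$. Each exists with every radius if
$\zeta=0$, and with every sufficiently large radius if $\zeta\ne0$.
\end{theorem}

The proof occupies the next three subsections. We drop the index on $V_j$,
denote $d/dz$ by a subscript $z$, and put $L=V_z/V$.

\begin{lemma}\label{lem1}
The function $V$ is continuous, non-decreasing, and locally Lipschitz for
$z>1$. It has the following properties.
\begin{enumerate}
\item[(a)] On $(1,z_j]$ we have $(z^2-1)L=3V-2z$ and
$L_z=L^2-2/(z^2-1)$. Also, $L\to+\infty$ as $z\to1$.
\item[(b)] On $[z_j,3)$ we have $\big[(1+j)V^2-j(z^2-1)\big]L=3V-2z$ and
$0<L<1/z$.
\item[(c)] On $(1,z_j)$ we have $L>0$ and $V>\sqrt{z^2-1}$, whereas
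$V\le\sqrt{z^2-1}$ for $z\ge z_j$. On $(1,3)$ we have $z-1<V<z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the square bracket in Eq.(\ref{V}). It satisfies
$[h/(z^2-1)]_z=-3/(z^2-1)^2$ and $h(z_j)>0$, so it is positive on $(1,z_j]$.
It tends to $3/2$ as $z\to1$. The equation for $h$ is the first identity in
(a), and differentiation gives the second. The limit follows from
$L=V(3z\arccoth z-3-2c_jz)$.

Part (b) follows by substitution. For $j=1$ we have $L=1/(1+z)$. For $j=0$ we
have $L=(1-s)/[s(2-s)^2]$, so that $zL=1-s/(2-s)^2$. The values of $L$ in (a)
and (b) agree at $z_j$, because $v_j^2=z_j^2-1$.

For $z\ge z_j$, part (c) is read off from Eq.(\ref{V}). On $(1,z_j]$, consider
the functions $L$, $z-V$ and $V^2-z^2+1$. By (a), their derivatives at any of
their respective zeros are $-2/(z^2-1)$, $-1/(z^2-1)$ and $6(V-z)$. All three
are negative. Each function is non-negative at $z_j$, so it is positive on
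$(1,z_j)$.
\end{proof}

\subsection{The Lower Bound}

Take any sphere of class $j$. We compare $a=\F v/r^2$ with
\begin{equation*}
b=\frac{\F\,V(z)}{r^2},\qquad\text{for which}\qquad
\frac{\dot b}{b}=3v-2z+L\dot z .
\end{equation*}
We claim that, almost everywhere,
\begin{equation}\label{key}
\dot b/b\ge\lambda\,(v-V)\qquad\text{for some function }0\le\lambda\le3 .
\end{equation}
There are four cases.
\begin{itemize}
\item On an initial interval where $z\equiv1$, we have
$\dot b/b=3v-2=3(v-V)$.
\item For $1<z\le z_j$, the first inequality in (\ref{ineq}) and Lemma
\ref{lem1}(a),(c) give $\dot b/b\ge3v-2z-(z^2-1)L=3(v-V)$.
\item For $z_j<z<3$, the second inequality in (\ref{ineq}) and Lemma
\ref{lem1}(b) give
\begin{equation*}
\dot b/b\ge\big[3-(1+j)L(v+V)\big](v-V).
\end{equation*}
The bracket lies between $0$ and $3$, because $0\le v<z$. Indeed, for $j=0$ we
have $L(v+V)<2$, and for $j=1$ we have $2L(v+V)=1+2v/(1+z)<3$.
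\item For $z\ge3$, $V$ is constant and $y\le1$, so that
$\dot b/b=v-2y\ge v-V$. This includes the level set $z=3$, on which the
derivative of $V(z(\tau))$ vanishes almost everywhere.
\end{itemize}
This proves (\ref{key}). Let $a_{\min}$ be the minimum of $a$ on
$[0,r_\Sigma]$. Since $bv=aV$, we obtain
\begin{equation*}
\dot b\ge\lambda V(a-b)\ge-\lambda V(b-a_{\min}),\qquad0\le\lambda V\le6 .
\end{equation*}
The function $b$ is continuous for $r>0$. It is locally Lipschitz, except
possibly at the single radius where $z$ leaves the value $1$. Therefore
$(b-a_{\min})\exp(6\tau)$ is non-decreasing as long as it is positive. It is
positive near the center, where $b\to\infty$, and so it is positive up to the
surface. Hence
\begin{equation}\label{amin}
a_{\min}<b_\Sigma=\frac{V(z_\Sigma)}{v_\Sigma}\,a_\Sigma .
\end{equation}
By Eq.(\ref{Y}), $a$ increases exactly where $\Y<0$. Thus
$\C_-\ge1-a_{\min}/a_\Sigma$, and (\ref{amin}) proves part (i). Setting
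$\C=0$ gives the necessity in part (ii).

\subsection{Solutions with Vanishing Complexity}

Consider a curve $(z(\tau),v(\tau))$ with $y>0$, together with a function
$e\ge0$. These define a solution through $\dot r=ry$, $\dot\F=v\F$, $\G=1/y$
and $q=\pm r\sqrt e$, with $D,P,S$ given by Eq.(\ref{pl}). Two pieces join
without a surface layer when $z,v,e$ are continuous. Suppose that the curve
starts at a regular center and ends at $(z_\Sigma,v_\Sigma)$ with $P=0$. Then
$e=\kappa$ at the end, and Eq.(\ref{junc}) holds after $\F$ is multiplied by a
constant. We construct the effective fluid first and recover the physical
fluid at the end of section \textbf{5.3}. Define the open set
\begin{equation*}
\Omega=\{(z,v):\ 1<z<3,\ \ z-1<v<V(z)\},
\end{equation*}
on which $0<y<1$.

\begin{lemma}\label{lem2}
Every point of $\Omega$, and every point $(1,v)$ with $0<v<2/3$, is the
endpoint of a solution with a regular center, $\Y\equiv0$, $D\ge0$, $P\ge0$
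and $S\ge jP$. At the endpoint, $P=\max(N,0)$ and $e=\max(-N,0)$.
\end{lemma}

\begin{proof}
\emph{Neutral cores.} Let the point lie in $\Omega$ and have $N\ge0$. Then
$v<K_j(z)$. This is immediate for $z\ge z_j$, and for $z<z_j$ it follows from
$v\le\sqrt{z^2-1}<K_j(z)$. We take $e=0$. Below, $\ell$ is an arbitrary
length.

For $j=1$ we use the interior Schwarzschild solution,
$y=\sqrt{1-r^2/\ell^2}$ and $\F\propto k-y$. It has constant $a$, and
\begin{equation*}
v=\frac{1-y^2}{k-y},\qquad D=3(1-y^2),\qquad
P=S=\frac{(1-y^2)(3y-k)}{k-y}.
\end{equation*}
We choose $k$ so that the curve passes through the given point. The
inequality $v<K_1(z)$ is equivalent to $v<1+y$, that is, to $k>1$. Hence
$\F(0)>0$. The condition $N\ge0$ gives $k\le3y$ at the endpoint, so $P\ge0$
throughout.

For $j=0$ we use two pieces. In the outer one, $S=0$ and $\Y=0$. Then
$\dot y=-2yv$ and $\dot v=v(2y-v)$, with orbits
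\begin{equation*}
v=k\sqrt y-2y .
\end{equation*}
For the orbit through the given point, $v<K_0(z)$ is equivalent to $k<4$. The
conditions $N\ge0$ and $y<1$ give $k\ge(1+3y^2)/(2y^{3/2})>2$. Followed
inwards, the orbit therefore reaches $y=1$ at $v=k-2\in(0,2)$. Along it
$dN/dy=3v>0$, so $P=N\ge0$, while $D=4yv+1-y^2>0$. The inner piece is
\begin{equation*}
y=1,\qquad\F\propto\ell^2+r^2,\qquad v=\frac{2r^2}{\ell^2+r^2},\qquad
D=0,\qquad P=S=2v .
\end{equation*}
It has a regular center and constant $a$, and it takes every value of $v$ in
$(0,2)$. The two pieces can thus be joined.

\emph{Charged envelopes.} Let the point lie in $\Omega$ and have $N<0$. Lemma
\ref{lem1}(c) gives $z<z_j$. Complexity-free charged dust has $P=S=0$,
$e=-N$, and
\begin{equation}\label{dust}
\dot z=1-z^2,\qquad\dot v=v(2z-3v).
\end{equation}
The line $v=0$ is invariant under this system. By Lemma \ref{lem1}(a), the
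arc $v=V(z)$, $1<z\le z_j$, is an orbit. Follow the orbit of the given point
backwards. Then $z$ increases and $0<v<V(z)$. At $z=z_j$ this would imply
$N>0$, so the orbit first meets $N=0$ at a point $X$ with $z<z_j$. Up to $X$
we have $v\ge\sqrt{z^2-1}>z-1$, so the orbit stays in $\Omega$. By
Eq.(\ref{DN}), the crossing at $X$ is transversal.

A core attached directly at $X$ would make the charge density unbounded
there. We avoid this with a narrow transition. For small $\varepsilon>0$, in
the strip $|N|\le\varepsilon$ near $X$, we take
\begin{equation*}
\sqrt e=\frac{\varepsilon-N}{2\sqrt\varepsilon},\qquad
P=\frac{(\varepsilon+N)^2}{4\varepsilon},\qquad S=jP,\qquad\Y=0 .
\end{equation*}
These satisfy $P-e=N$. They agree with the dust at $N=-\varepsilon$ and give
$e=0$ at $N=\varepsilon$. In the strip $P,S,e=O(\varepsilon)$, so
Eq.(\ref{DN}) gives
\begin{equation*}
\dot N=-6yv^2+O(\varepsilon)<0,\qquad D=6yv+O(\varepsilon)>0 .
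\end{equation*}
The backward solution of Eqs.(\ref{zdot}) and (\ref{vdot}) therefore crosses
the strip in an interval of length $O(\varepsilon)$. It arrives at a point of
$\Omega$ with $N=\varepsilon$, where we attach a neutral core.

It remains to check the density of the dust. There $D=W$, and $D>0$ at the
inner edge. By Eq.(\ref{W}), $\dot W=24y^2v>0$ wherever $W=0$. Hence $D$ stays
positive.

\emph{Extremal dust.} For $z\equiv1$, Eq.(\ref{dust}) integrates to
\begin{gather*}
r^2=\frac{\ell^2v}{(2-3v)^{1/3}},\qquad\F\propto(2-3v)^{-1/3},\qquad
\G=\frac1{1-v},\\
q=\pm rv,\qquad D=2v(3-4v),\qquad P=S=0 .
\end{gather*}
This solution has a regular center and positive density, and it reaches every
$v\in(0,2/3)$.
\end{proof}

Admissible data have $N_\Sigma\le0$. If $v_\Sigma<V(z_\Sigma)$, then
$z_\Sigma<z_j$ by Lemma \ref{lem1}(c), and $(z_\Sigma,v_\Sigma)$ is one of the
points covered by Lemma \ref{lem2}. The resulting solution has $P=0$ at its
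endpoint. This proves the sufficiency in part (ii) for the effective fluid.

\subsection{Solutions of Nearly Least Complexity}

Now let $v_\Sigma\ge V(z_\Sigma)$. We take a complexity-free interior ending
at a point $(z_-,v_-)$, with $v_-$ as close to $V(z_\Sigma)$ as we please. We
then add a crust in which $(z,v)$ moves to $(z_\Sigma,v_\Sigma)$ along a
straight segment, at constant speed, over a short $\tau$-interval of length
$\delta$.

If $z_\Sigma=1$, we take $z_-=1$, $v_-<2/3$ and $e=v^2$. In the crust,
$P=S=0$ and $D=2v(1-v)+2\dot v>0$.

If $z_\Sigma>1$, we choose $(z_-,v_-)\in\Omega$ with
\begin{equation}\label{choice}
z_-<z_\Sigma,\qquad y_->y_\Sigma .
\end{equation}
For $z_\Sigma<3$, this is done by first fixing $v_-$ slightly below
$V(z_\Sigma)$ and then taking $z_-$ sufficiently close to $z_\Sigma$. For
$z_\Sigma\ge3$, we take a point of $\Omega$ near $(3,2)$, where $y$ is close
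to $1$. By (\ref{choice}), $v$ increases faster than $z$ along the segment.
Hence $N=z^2-v^2-1$ is concave on it. The charge is chosen as follows.
\begin{itemize}
\item If $z_\Sigma<z_j$, Lemma \ref{lem1}(c) gives $N_-<0$ and
$N_\Sigma<0$. We let $e$ vary linearly from $-N_-$ to $\kappa$.
\item If $z_\Sigma\ge z_j$, the choice above gives $N_->0$. We let $\sqrt e$
rise linearly from $0$ to $\sqrt\kappa$ on an initial part of the segment
where $N>0$, and keep it constant afterwards.
\end{itemize}
In both cases $\sqrt e$ is piecewise smooth, and concavity gives
$P=N+e\ge0$, with $P=0$ at the surface. As $\delta\to0$, $P$ and $e$ stay
bounded, whereas Eq.(\ref{pl}) gives
\begin{equation*}
S=\frac{z_\Sigma-z_-}{\delta}+O(1),\qquad
D=\frac{2(y_--y_\Sigma)}{\delta}+O(1).
\end{equation*}
Thus $D>0$ and $S\ge P\ge0$ for small $\delta$, and the sphere is of class
$j$.

In every case $a$ is constant below the crust. In the crust,
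$\dot a/a=\dot v/v+v-2y$ is positive for small $\delta$, and $r$ and $\F$
change by factors $1+O(\delta)$. Therefore
\begin{equation*}
\C=1-\frac{a_-}{a_\Sigma}=1-\frac{v_-}{v_\Sigma}+O(\delta).
\end{equation*}
Letting $\delta\to0$ and then $v_-\to V(z_\Sigma)$ gives part (iii) for the
effective fluid.

For $\zeta=0$ this is the physical fluid. For $\zeta\ne0$, multiply both sides
of Eq.(\ref{eff}) by $\zeta$. The result is a polynomial map from
$\zeta(\rho,p_r,p_\bot)$ to $\zeta(\bar\rho,\bar p_r,\bar p_\bot)$ whose
derivative at the origin is the identity. It has a smooth inverse near the
origin. Each sphere constructed above has bounded effective variables.
Enlarging it by a factor $\Lambda$ divides them by $\Lambda^2$ and leaves
$u$, $\kappa$, $\C$ and the class unchanged. For all large $\Lambda$, the
inverse map therefore supplies a physical fluid that solves Eq.(\ref{fe}).
This completes the proof of Theorem \ref{th1}.

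\subsection{Impact of Charge}

We first record what the theorem says about compactness. If $\Y\ge0$
everywhere, then $\C_-=0$. Since $u=1-y_\Sigma z_\Sigma$, part (i) and Lemma
\ref{lem1}(c) give the sharp inequalities
\begin{equation}\label{comp}
z_\Sigma<z_j,\qquad\frac M{r_\Sigma}<1-z_\Sigma^2+z_\Sigma V_j(z_\Sigma).
\end{equation}
For $Q=0$ they reduce to $u<u_j$, where
\begin{equation*}
u_1=\frac49,\qquad u_0=\frac{1-s_0^4}{2}\approx0.458 .
\end{equation*}
For a neutral perfect fluid, $\Y=-r(m/r^3)'$, so the value $4/9$ is Buchdahl's
theorem \cite{Bu}. For $|Q|=M$ the bound is $u<2/3$.

Maximizing over $1\le z\le z_j$ gives sharp limits that hold for every charge.
The largest value of $1-z^2+zV_j(z)$ is about $0.737$ in class 0, near
$z=1.22$, and about $0.724$ in class 1, near $z=1.15$. The surface redshift
$1/y_\Sigma-1$ is less than the maximum of $1/(z-V_j(z))-1$, which is about
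$4.0$ and $3.4$, respectively. These decimals are rounded values of
Eq.(\ref{V}) and play no role in the proofs.

We now vary the charge at fixed compactness.

\begin{theorem}\label{th2}
Fix $u=M/r_\Sigma\in(0,1)$ and regard $\C_j$ as a function of $|Q|/M$ on the
admissible range.
\begin{enumerate}
\item[(i)] If $u<u_j$, then $\C_j=0$ for every charge.
\item[(ii)] If $u_j\le u\le2/3$, then $\C_j$ decreases strictly as long as it
is positive. It vanishes on an interval that extends up to $|Q|=M$.
\item[(iii)] If $u>2/3$, there is a value $Q_*<M$ such that $\C_j$ is
non-increasing for $|Q|\le Q_*$ and non-decreasing for $|Q|\ge Q_*$. The
monotonicity is strict wherever $\C_j>0$. At $|Q|=M$,
\begin{equation}\label{ext}
\C_j=1-\frac{2r_\Sigma}{3M}>0 .
\end{equation}
\end{enumerate}
Thus charge never raises the least complexity if and only if
$M/r_\Sigma\le2/3$.
\end{theorem}

\begin{proof}
At fixed $u$, the value $z=z_\Sigma$ decreases strictly to $1$ as $|Q|$
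increases to $M$, and $v_\Sigma=z-(1-u)/z$. Define, for all $z\ge1$,
\begin{equation*}
g(z)=\ln\frac{z-(1-u)/z}{V(z)},\qquad\text{so that}\qquad
\C_j=\max\{0,\,1-\exp(-g)\}.
\end{equation*}
We show that $g$ decreases strictly up to a point $z_*\in(1,z_j)$ and
increases strictly after it. We have
\begin{equation*}
zg_z=n-w,\qquad n=\frac{z^2+1-u}{z^2-1+u}>1,\qquad w=zL .
\end{equation*}
By Lemma \ref{lem1}, $n-w$ is negative near $z=1$ and positive for
$z\ge z_j$. It is enough to prove that it has a positive derivative at each of
its zeros in $(1,z_j)$.

Put $J=L\sqrt{z^2-1}$. Lemma \ref{lem1}(a) gives
\begin{equation*}
\sqrt{z^2-1}\,J_z=J^2+\frac{zJ}{\sqrt{z^2-1}}-2 .
\end{equation*}
On $(1,z_j]$ we have $z/\sqrt{z^2-1}\ge z_j/v_j>1.18>5/(3\sqrt2)$. Indeed,
$z_1/v_1=5/4$, and $z_0/v_0=(4-s_0)/(4-2s_0)$ with $s_0>0.53$. Hence $J_z>0$
wherever $J\ge\sqrt8/3$. But $J(z_j)=3-2z_j/v_j<0.64$. It follows that
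$0<J<\sqrt8/3$ on $(1,z_j]$.

Next, $zn_z=1-n^2$ and $zw_z=w+w^2-2z^2/(z^2-1)$. At a point where $n=w$, the
inequality $w-1\le w^2/4$ gives
\begin{equation*}
z(n-w)_z=\frac{2z^2}{z^2-1}-(2w^2+w-1)
\ge\frac{z^2}{z^2-1}\left(2-\frac94J^2\right)>0 .
\end{equation*}
This proves the stated shape of $g$.

Finally, $g(1)=\ln(3u/2)$. If $u<u_j$, then $g$ is negative both at $|Q|=M$
and at $Q=0$, and hence in between. If $u\ge u_j$, the admissible range of $z$
contains $[1,z_j]$, and so it contains $z_*$. For $u\le2/3$ we then have
$g\le0$ on $[1,z_*]$, which gives (ii). For $u>2/3$ we have $g(1)>0$, which
gives (iii), with $Q_*$ the charge corresponding to $z_*$.
\end{proof}

\subsection{Polytropic Equation of State}

Equation (\ref{W}) also restricts the surface of a complexity-free sphere.
Let the sphere be of class 0 with $\Y\equiv0$. Then $a$ is a positive
constant, so $v>0$ for $r>0$. Multiplying Eq.(\ref{W}) by $r^2\F^5$ and using
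$P+S\ge0$, we get
\begin{equation*}
\frac{d}{d\tau}\big(r^2\F^5W\big)\ge24r^2\F^5y^2v>0 .
\end{equation*}
Hence $W>0$ for $r>0$. At the surface this becomes
\begin{equation}\label{surfpos}
8\pi r_\Sigma^2(\bar\rho+2\bar p_\bot)_\Sigma=6u-8\kappa>0 .
\end{equation}
In particular $0<y_\Sigma^2<1-5u/4$, so that $u<4/5$. This confirms
analytically that the limit on compactness is strictly below $1$.

Now let $\zeta\ne0$ and $p_r=\mathcal{K}\rho^{1+1/n}$ with $n>0$, as in
\cite{SA}. Suppose that the sphere ends where $\rho=0$. There
Eq.(\ref{eff}) gives $\bar p_r=-\zeta p_\bot^2$, so the junction condition
forces $p_\bot=0$. All effective variables then vanish at the surface, which
contradicts (\ref{surfpos}). Therefore no such polytrope of class 0 is
complexity-free, whatever its index and charge profile.

\section{Conclusions}

We have determined the least total complexity of a charged static sphere in
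EMSG and in GR. It is given by Eq.(\ref{main}) for two broad classes of
matter, and it depends only on $M/r_\Sigma$ and $Q/r_\Sigma$. A
complexity-free interior exists precisely when $v_\Sigma<V_j(z_\Sigma)$. This
criterion does not depend on the weight used in Eq.(\ref{C}). It covers all
complexity-free models in these classes, whatever ansatz produces them. In
class 1, the limiting configuration is Buchdahl's critical star surrounded by
charged dust.

The conclusion of \cite{SB,SA} that charge decreases complexity now has a
precise form and a precise range. The least complexity is a non-increasing
function of the charge exactly when $M/r_\Sigma\le2/3$. For more compact
spheres it first falls and then rises. By Eq.(\ref{ext}), it tends to $1/3$
for extremal spheres that approach their horizon. Charge raises the limit on
the compactness of complexity-free spheres from about $0.458$ to about $0.737$
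in class 0, and from $4/9$ to about $0.724$ in class 1. Beyond these values,
$\Y$ must be negative somewhere.

The lower bound uses only Eqs.(\ref{e1})-(\ref{class}). It therefore holds for
any other $f(R,\TT)$ model or choice of matter Lagrangian, provided that the
effective source satisfies (\ref{class}) and the matching (\ref{junc}) holds.
The sharpness statement has two limitations. First, the nearly optimal spheres
with $|Q|<M$ violate the dominant energy condition near the center, as
Buchdahl's critical star does. The bound may thus be improvable when that
condition is added. Second, for $\zeta\ne0$ sharpness is proved among spheres
of all sizes, not at a fixed value of $\zeta/r_\Sigma^2$. The physical
variables of these spheres differ from the non-negative effective ones by
terms of order $\zeta\TT$. We have not examined their dynamical stability.\\\\
\textbf{Data availability:} This work is analytical and uses no data.

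\begin{thebibliography}{99}

\bibitem{LMC} L\'opez-Ruiz, R., Mancini, H.L. and Calbet, X.: Phys. Lett. A
\textbf{209}(1995)321.

\bibitem{H} Herrera, L.: Phys. Rev. D \textbf{97}(2018)044010.

\bibitem{HS} Herrera, L., Ospino, J., Di Prisco, A., Fuenmayor, E. and
Troconis, O.: Phys. Rev. D \textbf{79}(2009)064025.

\bibitem{CS} Contreras, E. and Stuchl\'ik, Z.: arXiv:2208.09028.

\bibitem{ACFR} Arias, C., Contreras, E., Fuenmayor, E. and Ramos, A.:
arXiv:2208.10594.

\bibitem{CFA} Contreras, E., Fuenmayor, E. and Abell\'an, G.:
arXiv:2208.10260.

\bibitem{BGLP} Bogadi, R.S., Govender, M., Leon, G. and Paliathanasis, A.:
arXiv:2609.03393.

\bibitem{SB} Sharif, M. and Butt, I.I.: arXiv:1808.00903.

\bibitem{SN} Sharif, M. and Naseer, T.: arXiv:2306.00328.

\bibitem{N} Naseer, T.: arXiv:2508.13903.

\bibitem{Bu} Buchdahl, H.A.: Phys. Rev. \textbf{116}(1959)1027.

\bibitem{GR} Giuliani, A. and Rothman, T.: Gen. Relativ. Gravit.
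\textbf{40}(2008)1427.

\bibitem{An} Andr\'easson, H.: Commun. Math. Phys. \textbf{288}(2009)715.

\bibitem{Bo} Bondi, H.: Proc. R. Soc. Lond. A \textbf{282}(1964)303.

\bibitem{KS} Karageorgis, P. and Stalker, J.G.: Class. Quantum Grav.
\textbf{25}(2008)195021.

\bibitem{BW} Bonnor, W.B. and Wickramasuriya, S.B.P.: Mon. Not. R. Astron.
Soc. \textbf{170}(1975)643.

\bibitem{KK} Kat{\i}rc{\i}, N. and Kavuk, M.: Eur. Phys. J. Plus
\textbf{129}(2014)163.

\bibitem{RS} Roshan, M. and Shojai, F.: Phys. Rev. D \textbf{94}(2016)044002.

\bibitem{Ak} Akarsu, \"O. et al.: arXiv:2306.11717.

\bibitem{BCDJ} Bittencourt, E., Campbell, M., Dunsby, P.K.S. and Jor\'as,
S.E.: arXiv:2606.19879.

\bibitem{SA} Sharif, M. and Anjum, A.: arXiv:2205.05683.

\bibitem{Ro} Rosa, J.L.: arXiv:2311.11752.

\bibitem{MS} Misner, C.W. and Sharp, D.H.: Phys. Rev. \textbf{136}(1964)B571.

\bibitem{T} Tolman, R.C.: Phys. Rev. \textbf{35}(1930)875.

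\end{thebibliography}

\end{document}
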